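\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry}
\newcommand{\dd}{{\rm d}}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\mm}{\mathfrak m}
\newcommand{\hh}{\mathfrak h}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Multi-instantons and five-branes beyond the conformal ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I show that every unobstructed instanton with exact Pontryagin form on an asymptotically conical $G_2$- or Spin(7)-manifold lifts, for small $\alpha'$, to an exact solution of the heterotic BPS equations and Bianchi identity. The same holds on compact Spin(7)-manifolds with $b_1=0$. No symmetry is assumed, and the result applies in cases where a conformal deformation of the metric fails. A vanishing theorem for harmonic spinors in the field of the octonionic instanton then leads to $N$-centre instantons on $\R^7$ and $\R^8$ with holonomy SO($7N$) and SO($8N$), for every $N\geq2$, and to the corresponding smeared 5-branes.
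\end{abstract}

\section{Introduction}

Since Strominger's work on the gauge 5-brane \cite{Strom90}, Yang-Mills instantons have been used to generate smooth solutions of heterotic supergravity. In dimensions seven and eight the basic examples are the octonionic instantons \cite{FN84,FN85,IP92,GN95}. They were lifted to supergravity in \cite{HS90,Iva93,GN95}, and generalized to Ricci-flat cones by Harland and N\"olle \cite{HN11}. In \cite{N12} N\"olle isolated the mechanism behind these lifts. If $(Y^n,g_0)$ has holonomy in $G_2$ or Spin(7), with parallel 4-form $Q_0$, then the fields
\begin{equation}\label{conformal}
 g=w\,g_0,\qquad H=-\beta^{-1}\,\dd w\lrcorner\,Q_0,\qquad e^{2\phi}=w^{(n-1)/3}
\end{equation}
solve the gravitino and dilatino equations for every positive function $w$. Here $\beta=2$ for $n=7$, $\beta=3$ for $n=8$, and the contraction uses $g_0$. One still has to impose the Bianchi identity
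\begin{equation}\label{introBianchi}
 \dd H=\frac{\alpha'}4\,{\rm tr}\big(R\wedge R-F\wedge F\big).
\end{equation}
This is an overdetermined equation for $w$, and it is solved in \cite{N12} only for radial instantons on cones. That paper expresses the expectation that every instanton has a supergravity lift. It also points out that no octonionic multi-instantons had been found.

General existence theorems are now available on compact Calabi-Yau threefolds \cite{AGF12,CPY22} and, by recent work of Clarke, Garcia-Fernandez, Moreno and Tipler, for acyclic instantons on compact $G_2$-manifolds \cite{CGMT26}. On the non-compact side, Alonso has constructed invariant solutions on $\R^4\times S^3$ by solving ordinary differential equations \cite{Alonso26}. I know of no general theorem for Spin(7), nor of one for non-compact $G_2$-manifolds. As for the gauge fields, Driscoll \cite{Dri19} and Ghosh \cite{Gho23} have developed the deformation theory of asymptotically conical instantons and computed virtual dimensions for the octonionic ones. Octonionic multi-instantons were proposed in \cite{Log05}, but the potential displayed there has a numerator proportional to $\sum_I\lambda_I^2(x+b_I)$ and the denominator $1+\sum_I\lambda_I^2|x+b_I|^2$. Completing the square turns it into a single instanton.

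This note proves the following results.
\begin{itemize}
\item Every unobstructed instanton for which the right hand side of \eqref{introBianchi} is exact has a supergravity lift for small $\alpha'$. This holds on all asymptotically conical $G_2$- and Spin(7)-manifolds, and on compact Spin(7)-manifolds with $b_1=0$ (Theorem \ref{thm:lift}).
\item The octonionic instanton on $\R^n$ is unobstructed in every representation contained in $\R^n\otimes\R^n$ (Proposition \ref{prop:vanish}).
\item For almost all positions and sizes, the direct sum of $N\geq 2$ octonionic instantons deforms to instantons with holonomy ${\rm SO}(nN)$. These lift to supergravity (Theorem \ref{thm:multi} and Section \ref{ssec:branes}).
\end{itemize}
The solutions come from the implicit function theorem and are not explicit. The gauge group grows with $N$, so the existence of multi-instantons with gauge group $G_2$ or Spin(7) itself remains open.

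As in \cite{CGMT26}, the lift is found by solving a weaker elliptic system and showing afterwards that its small solutions satisfy the original equations. In that reference the Bianchi identity is relaxed. Here it is kept exact and the BPS equations are relaxed, which allows one argument to cover both dimensions.

Section \ref{sec:general} contains the construction on a general Ricci-flat background, followed by examples which are out of reach of \eqref{conformal}. Section \ref{sec:flat} specializes to Euclidean space.

\section{5-branes on Ricci-flat manifolds}\label{sec:general}

\subsection{Heterotic supergravity}

Let $G=G_2$ for $n=7$ and $G={\rm Spin}(7)$ for $n=8$. A $G$-structure on $Y^n$ has a 4-form $Q$, a metric $g$, a dual form $\Theta=*Q$ and a unit spinor $\epsilon$, of positive chirality if $n=8$. The gamma matrices are hermitian, with $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. A dot denotes Clifford multiplication, and $H_a=e_a\lrcorner\,H$. On $\R^{9-n,1}\times Y$ the equations to be solved are
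\begin{gather}
 \psi_a:=\big(\nabla_a-\tfrac14H_a\cdot\big)\epsilon=0,\qquad
 \lambda:=\big(\dd\phi-\tfrac12H\big)\cdot\epsilon=0,\qquad F\cdot\epsilon=0,\label{BPS}\\
 \dd H=\frac{\alpha'}4\,c(F\wedge F).\label{Bianchi}
\end{gather}
Here $F$ is the curvature of a connection with compact gauge group, and $c$ is an invariant symmetric bilinear form on its Lie algebra, of any signature.

To recover \eqref{introBianchi}, include a factor ${\rm SO}(n)$ for the tangent bundle and let $c$ be the difference of the two traces. Thus, as in \cite{N12}, $R$ is the curvature of an independent instanton $\tilde\nabla$ on $TY$. When the metric changes, $\tilde\nabla$ is transported by a bundle isometry. A flat $\tilde\nabla$ is an instanton for every $G$-structure and can be left out of the gauge group. Solutions of \eqref{BPS} and \eqref{introBianchi} with $R\cdot\epsilon=0$ satisfy the field equations \cite{Iv09}.

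For an arbitrary pair $(Q,\phi)$ define
\begin{equation}\label{Hdef}
 H=\pm e^{2\phi}*\dd\big(e^{-2\phi}\Theta\big),
\end{equation}
and define the \emph{defect} $\E$ by
\begin{equation}\label{defect}
\begin{aligned}
 n=7:&\quad \E=(\tau,\Upsilon),& \tau&=*(\dd\Theta\wedge\Theta),\quad \Upsilon=\dd(e^{-2\phi}Q),\\
 n=8:&\quad \E=\eta,& \eta&=\theta(Q)-\tfrac{12}7\dd\phi .
\end{aligned}
\end{equation}
The Lee form $\theta(Q)$ is normalized so that $\theta\wedge Q$ is the $\Lambda^5_8$-part of $\dd Q$. By \cite{FI01,Iv01,GMW03}, the equations $\psi_a=\lambda=0$ are equivalent to \eqref{Hdef} together with $\E=0$. The sign in \eqref{Hdef} is fixed by orientation conventions and will play no role.

This equivalence is a pointwise algebraic statement about the intrinsic torsion and $\dd\phi$, on which $\psi_a$, $\lambda$ and $\E$ all depend linearly. Hence, with $H$ given by \eqref{Hdef}, \emph{both $\psi_a$ and $\lambda$ are linear in $\E$}, with coefficients depending smoothly on the values of $Q$ and $\phi$. Schur's lemma gives
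\begin{equation}\label{lambdaE}
 \lambda=\big(c_1\tau+c_2e^{2\phi}\,\Upsilon_7\big)\cdot\epsilon\quad(n=7),\qquad\qquad
 \lambda=c_3\,\eta\cdot\epsilon\quad(n=8),
\end{equation}
where $\Upsilon_7$ is the 1-form corresponding to the $\Lambda^5_7$-part of $\Upsilon$.

None of the constants $c_i$ vanishes. For torsion-free $Q$ and arbitrary $\phi$ we have $\tau=0$ and $H=\pm2\,\dd\phi\lrcorner\,Q$. Hence $\lambda=(1\pm\kappa)\,\dd\phi\cdot\epsilon$, with $\kappa=4$ for $G_2$ and $\kappa=7$ for Spin(7) \cite[\S2.4]{N12}, and so $c_2,c_3\neq0$. For a nearly parallel $G_2$-structure and $\phi=0$ we have $\Upsilon=0$, while $H$ is a non-zero multiple of $\Theta$. Since $\Theta\cdot\epsilon\neq0$, this shows $c_1\neq0$.

We also need the usual integrability condition of the dilatino equation, without the assumption that $\psi_a$ and $\lambda$ vanish. Let $D=\gamma^a\nabla_a$ and $v=\dd\phi$. Differentiating the definition of $\lambda$ gives
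\[
 D\lambda=\big(\nabla^av_a-\tfrac12\dd H-\tfrac12\nabla^aH_a\big)\epsilon
 +\gamma^a\big(v-\tfrac12H\big)\big(\psi_a+\tfrac14H_a\epsilon\big).
\]
The Clifford identities $\gamma^aH_a=3H$, $\{\gamma_a,H\}=2H_a$ and $H^aH_a=H^2-2|H|^2$ imply
\[
 \gamma^a\big(v-\tfrac12H\big)H_a=4\,v\lrcorner\,H-8|v|^2+2|H|^2+(8v-H)\big(v-\tfrac12H\big).
\]
Moreover, \eqref{Hdef} implies $\nabla^aH_a=2\,v\lrcorner\,H$. Denoting by $\perp$ the component orthogonal to $\epsilon$, we obtain
\begin{equation}\label{integr}
 (D\lambda)^\perp=\Big[\big(2v-\tfrac14H\big)\lambda+\gamma^a\big(v-\tfrac12H\big)\psi_a-\tfrac12\,\dd H\cdot\epsilon\Big]^\perp .
\end{equation}
Finally, $c_{ij}F^i\cdot F^j$ differs from $c(F\wedge F)$ by a scalar. If \eqref{Bianchi} holds, then
\begin{equation}\label{dHeps}
 (\dd H\cdot\epsilon)^\perp=\frac{\alpha'}4\,c_{ij}\big(F^i\cdot F^j\cdot\epsilon\big)^\perp .
\end{equation}

\subsection{Ricci-flat backgrounds and their instantons}

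Let $Q_0$ be a torsion-free $G$-structure on a connected manifold $Y$. The holonomy may be a proper subgroup of $G$. We call $Y$ asymptotically conical (AC) if, outside a compact set, $Q_0$ converges with all derivatives and at a polynomial rate to a cone over a compact connected base. An instanton $A$ is AC if it differs on the end from the pull-back of a connection on the base by $O(r^{\mu_0})$, for some $\mu_0<-1$, with the corresponding decay of all derivatives. In particular $F=O(r^{-2})$.

Fix a H\"older exponent. Let $C^j_\nu$, with norm $\|\cdot\|_{j,\nu}$, be the H\"older space of sections with $j$ derivatives, the $i$-th being of order $r^{\nu-i}$. On compact $Y$ the weights are to be ignored. From now on $*_0$, $\dd^*$ and $\Delta=\dd\dd^*+\dd^*\dd$ refer to $g_0$.

I use the following facts from \cite{LM85,Mar02}. An AC elliptic operator of order $p$ is Fredholm from $C^{j+p}_\nu$ to $C^j_{\nu-p}$ unless $\nu$ lies in a discrete set of exceptional weights, which depends only on the limiting operator on the cone. Its image is then the annihilator of the kernel of the formal adjoint at weight $p-n-\nu$. The scalar Laplacian is an isomorphism for $2-n<\nu<0$.

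There are two consequences. First, Kato's inequality, the maximum principle and the Schauder estimates give
\begin{equation}\label{estLap}
 \|s\|_{j+2,\nu}\leq C\,\|\nabla^*\nabla s\|_{j,\nu-2},\qquad 2-n<\nu<0,
\end{equation}
for every section $s$ tending to zero at infinity, in a bundle with an AC metric connection. For untwisted spinors $-D_0^2=\nabla^*\nabla$, so that
\begin{equation}\label{estDirac}
 \|s\|_{j+2,\nu}\leq C\,\|D_0s\|_{j+1,\nu-1}.
\end{equation}
On a compact Spin(7)-manifold with $b_1=0$, \eqref{estDirac} holds for spinors of negative chirality, which can be identified with 1-forms.

Second, fix $\delta\in(-2,-1)$ such that $\delta+1$ is not exceptional for $\Delta$ on 3-forms. Let $\mathcal H$ be the space of harmonic 3-forms of weight $1-n-\delta$. As $n\geq7$, they are square integrable, hence closed, and they lie in $C^2_{\delta-1}$. Therefore
\begin{equation}\label{Hodge}
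 C^4_{\delta+1}(\Lambda^3)\oplus\mathcal H\to C^2_{\delta-1}(\Lambda^3),\qquad (b,h)\mapsto\Delta b+h
\end{equation}
is a surjective Fredholm operator. In the compact case this is Hodge theory.

The deformations of an instanton $A$ are governed by the operator
\begin{equation}\label{LA}
\begin{aligned}
 n=7:&\quad L_A(a,\Phi)=\big(\dd_A^*a,\ \dd_A\Phi+*_0(Q_0\wedge\dd_Aa)\big),\\
 n=8:&\quad L_Aa=\big(\dd_A^*a,\ \pi_7\,\dd_Aa\big),
\end{aligned}
\end{equation}
where $a$ is a 1-form and $\Phi$ a scalar, both in the adjoint bundle. Up to parallel bundle isomorphisms, $L_A$ is the twisted Dirac operator, mapping negative to positive chirality if $n=8$ \cite{Dri19,Gho23}. I call an AC instanton \emph{unobstructed} if $L_A:C^3_\mu\to C^2_{\mu-1}$ is onto for some non-exceptional $\mu\in(-2,-1)$. On a compact Spin(7)-manifold the condition is that $\pi_7\dd_A$ be onto. In that case the first component of $L_A$ is regarded as a map to the image of $\dd_A^*$.

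\subsection{General deformations: 5-branes}\label{ssec:lift}

\begin{theorem}\label{thm:lift}
Let $(Y,Q_0)$ be an AC $G_2$- or {\rm Spin(7)}-manifold, or a compact {\rm Spin(7)}-manifold with $b_1=0$. Let $A$ be an unobstructed instanton for which $c(F\wedge F)$ is exact, and let $\delta,\mu$ be as above. Then for all sufficiently small $\alpha'$ there is a smooth solution $(Q,\phi,H,A')$ of \eqref{BPS} and \eqref{Bianchi} with
\[
 \|Q-Q_0\|_{3,\delta}+\|\phi\|_{3,\delta}+\|H\|_{2,\delta-1}+\|A'-A\|_{3,\mu}\leq C|\alpha'| .
\]
In particular, the metric is complete.
\end{theorem}

The proof has three steps.

\paragraph{The ansatz.}
The function $w$ of \eqref{conformal} is replaced by a small 3-form $b\in C^4_{\delta+1}$.

For $n=8$, the anti-self-dual 4-forms are tangent at $Q_0$ to the space of Spin(7)-structures \cite{Joyce}. Choose a smooth Spin(7)-equivariant map $\chi\mapsto\Xi(\chi)=Q_0+\chi+O(\chi^2)$ from small anti-self-dual forms to Spin(7)-structures, and put
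\begin{equation}\label{ansatz8}
 \chi=\pm(*_0\dd b-\dd b),\qquad \phi=-\tfrac72\,\Delta^{-1}\dd^*\theta(\Xi),\qquad Q=e^{2\phi}\,\Xi .
\end{equation}
On compact $Y$ we take $\phi$ of mean zero. Since $\theta(Q)=\theta(\Xi)+2\dd\phi$, the defect $\eta=\theta(\Xi)+\frac27\dd\phi$ satisfies
\begin{equation}\label{def8}
 \dd^*\eta=0 .
\end{equation}

For $n=7$ I adapt a device from Joyce's existence proof for torsion-free structures \cite{Joyce}. Given a small 3-form $\chi$, put
\begin{equation}\label{ansatz7}
 \phi=-\tfrac12\langle\chi,\Theta_0\rangle,\qquad \Theta=e^{2\phi}(\Theta_0+\chi).
\end{equation}
The map $\Theta\mapsto Q$ is homogeneous of degree $\frac43$ and has derivative $*_0(\frac43\pi_1+\pi_7-\pi_{27})$. Using $|\Theta_0|^2=7$, one finds
\[
 e^{-2\phi}Q=Q_0-*_0\big(\chi-\mathcal N(\chi)\big)+2*_0\pi_7\chi ,
\]
where $\mathcal N(\chi)=O(\chi^2)$ is a smooth pointwise function of $\chi$. Determine $\chi$ from $\chi-\mathcal N(\chi)=\pm*_0\dd b$ by the inverse function theorem, and write $2*_0\pi_7\chi=\xi\wedge\Theta_0$ with a 1-form $\xi\in C^3_\delta$. Then
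\begin{equation}\label{def7}
 \Upsilon=\dd\xi\wedge\Theta_0 .
\end{equation}

In both dimensions $Q-Q_0$ and $\phi$ lie in $C^3_\delta$, the 3-form $H(b)$ defined by \eqref{Hdef} lies in $C^2_{\delta-1}$, and all three depend smoothly on $b$. The linearization of $H(b)$ at $b=0$ is $\pm*_0\dd*_0\dd b$. We choose the sign in the definition of $\chi$ so that it equals $\dd^*\dd b$.

\paragraph{The elliptic system.}
The exact form $c(F\wedge F)$ is $O(r^{-4})$. Restrict a primitive to a cross-section of the end, and extend it outwards by integrating $c(F\wedge F)$ radially. The result is $O(r^{-3}\log r)$ and differs on the end from the given primitive by an exact form. Cutting off the potential of this exact form gives a global primitive $H_0\in C^2_{\delta-1}$.

Let $A'=A+a$ have curvature $F'$, and put
\[
 {\rm CS}(a)=c\big(2a\wedge F+a\wedge\dd_Aa+\tfrac13a\wedge[a\wedge a]\big),
\]
so that $\dd\,{\rm CS}(a)=c(F'\wedge F')-c(F\wedge F)$. For $h\in\mathcal H$ and $a,\Phi\in C^3_\mu$ consider
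\begin{gather}
 H(b)+\dd\dd^*b+h=\frac{\alpha'}4\big(H_0+{\rm CS}(a)\big),\label{sys1}\\
 \dd_A^*a=0,\qquad
 \begin{cases}
 \dd_{A'}\Phi+*_0\big(e^{-2\phi}Q\wedge F'\big)=0&(n=7),\\
 \pi_7^{Q_0}\pi_7^{Q}F'=0&(n=8).
 \end{cases}\label{sys2}
\end{gather}
Since $\mu<-1$, ${\rm CS}(a)$ is $O(r^{-3})$, so \eqref{sys1} is an equation in $C^2_{\delta-1}$. Since $\delta-2<\mu-1$ and $2\mu<\mu-1$, \eqref{sys2} is an equation in $C^2_{\mu-1}$.

At $\alpha'=0$ the system has the zero solution. Its linearization there is triangular, with the surjective Fredholm operators \eqref{Hodge} and $L_A$ on the diagonal. The implicit function theorem gives solutions of norm $O(\alpha')$. Applying $\dd$ to \eqref{sys1} yields the Bianchi identity \eqref{Bianchi}.

These solutions are smooth. Suppose that locally $b\in C^{j+1}$ and $a,\Phi\in C^j$, with $j\geq3$. Then $Q,\phi\in C^j$, and the elliptic system \eqref{sys2} gives $a,\Phi\in C^{j+1}$. Equation \eqref{sys1} is a second order elliptic equation for $b$, whose coefficients involve $\dd b$ and $\phi$ but not their derivatives. It gives $b\in C^{j+2}$, and the argument repeats.

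\paragraph{Vanishing of the defect.}
Write $\|\E\|=\|\E\|_{2,\delta-1}$. The constants below are independent of $\alpha'$.

For $n=8$, \eqref{sys2} is equivalent to $F'\cdot\epsilon=0$, because $Q$ is close to $Q_0$. For $n=7$, its covariant divergence reads $\dd_{A'}^*\dd_{A'}\Phi=\pm*_0(\Upsilon\wedge F')$. Then \eqref{estLap} and \eqref{sys2} give
\begin{equation}\label{Higgs}
 \|\Phi\|_{3,\delta-1}+\|F'\cdot\epsilon\|_{2,\delta-2}\leq C\|\E\| .
\end{equation}
Both $H$ and $\dd\phi$ are $O(\alpha')$ in $C^2_{\delta-1}$, and $\psi_a,\lambda$ are linear in $\E$. In both dimensions \eqref{integr} and \eqref{dHeps} therefore imply
\begin{equation}\label{small}
 \|(D\lambda)^\perp\|_{1,\delta-2}\leq C|\alpha'|\,\|\E\| .
\end{equation}

Identify the structures $Q$ and $Q_0$ by an automorphism of $TY$ which is $1+O(\alpha')$ in $C^3_\delta$. This identifies the spinor bundles and sends $\epsilon$ to $\epsilon_0$. The operator $D-D_0:C^2_{\delta-1}\to C^1_{\delta-2}$ then has norm $O(\alpha')$. Let $\lambda_0$ be the expression \eqref{lambdaE} with the same $\E$, but with the coefficients evaluated at $(Q_0,0)$. Then $\|\lambda-\lambda_0\|_{2,\delta-1}\leq C|\alpha'|\|\E\|$, so \eqref{small} also holds for $(D_0\lambda_0)^\perp$.

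The component of $D_0\lambda_0$ along $\epsilon_0$ is the divergence of the 1-form which appears in $\lambda_0$. It vanishes for $n=8$ by \eqref{def8}. It also vanishes for $n=7$, because by \eqref{def7} that 1-form is a constant multiple of $*_0(\dd\xi\wedge Q_0)$. Now \eqref{estDirac} gives
\begin{equation}\label{small2}
 \|\lambda_0\|_{2,\delta-1}\leq C|\alpha'|\,\|\E\| .
\end{equation}

Conversely, $\|\E\|\leq C\|\lambda_0\|_{2,\delta-1}$. For $n=8$ this follows from $c_3\neq0$. For $n=7$, $\lambda_0$ controls $\tau$ and $\pi_7\dd\xi$, since $c_1,c_2\neq0$. The 1-form $\xi'=\xi-\dd\Delta^{-1}\dd^*\xi$ is coclosed, so \eqref{estDirac} applied to $\xi'\cdot\epsilon_0$ gives
\[
 \|\dd\xi\|_{2,\delta-1}\leq C\|\xi'\|_{3,\delta}\leq C\|\pi_7\dd\xi\|_{2,\delta-1}.
\]
Hence $\lambda_0$ controls $\Upsilon$ as well.

Together with \eqref{small2} this shows $\|\E\|\leq C|\alpha'|\|\E\|$, so $\E=0$ for small $\alpha'$. Thus $\psi_a=\lambda=0$, and \eqref{Higgs} gives $\Phi=0$ and $F'\cdot\epsilon=0$ for $n=7$. This proves Theorem \ref{thm:lift}.\qed

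\medskip
Calabi-Yau and hyperk\"ahler 8-manifolds are included without separate treatment, provided $A$ is unobstructed as a Spin(7)-instanton. The theorem then guarantees that one of the parallel spinors survives. It makes no statement about the others.

\subsection{Abelian examples}

Abelian AC instantons are always unobstructed, since the cokernel of $L_A$ consists of decaying untwisted harmonic spinors, which vanish by \eqref{estDirac}. This gives examples for which the conformal ansatz fails.

Foscolo, Haskins and Nordstr\"om \cite{FHN21} constructed infinitely many AC $G_2$-manifolds which are plane bundles over $S^2\times S^3$, asymptotic to cones over finite quotients of $S^3\times S^3$. Such a manifold $Y$ is spin and has $H^4(Y,\mathbb Z)=0$. As $\pi_4({\rm Spin}(7))=0$, its tangent bundle is trivial, and we may take $\tilde\nabla$ flat.

The space of $L^2$ harmonic 2-forms is $H^2_c(Y)=H^2(Y)=\R$ \cite{Loc87}. A non-zero integral element is the curvature $F$ of an AC U(1)-connection, and $F=O(r^{-7/2-\varepsilon})$ for some $\varepsilon>0$. Its $\Lambda^2_7$-part corresponds to a decaying harmonic 1-form, which vanishes by \eqref{estLap}. So $F$ is an instanton, and $F\wedge F$ is exact and non-zero. Theorem \ref{thm:lift} gives solutions with $H\neq0$ on all of these manifolds.

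Suppose that \eqref{conformal} solved the Bianchi identity for this $F$, with $\dd w\to0$ at infinity. Then $\mathcal L_{\nabla w}Q_0$ would be a non-zero multiple of $F\wedge F$. This Lie derivative determines the Hessian of $w$ algebraically, so $\nabla^2w=O(r^{-7-2\varepsilon})$ and $\dd w=O(r^{-6-2\varepsilon})$. Hence $\int_Y\Delta w=0$. But wedging with $\Theta_0$ shows that $\Delta w$ is a non-zero multiple of $|F|^2$, a contradiction.

\section{Instantons and 5-branes on Euclidean space}\label{sec:flat}

\subsection{Octonionic instantons}

Identify $\Lambda^2\R^n$ with $\so(n)$ by $v\wedge w=vw^T-wv^T$, with the $e_a\wedge e_b$, $a<b$, orthonormal. Let $K\subset G$ be the stabilizer of $\hat x=x/r$, so $K={\rm SU}(3)$ for $n=7$ and $K=G_2$ for $n=8$. Write $\g=\kk\oplus\mm$, and let $\pi_\g,\pi_\kk,\pi_\mm$ be the orthogonal projections. Put
\[
 q=\frac{\dim\so(n)}{\dim\g}=\begin{cases}3/2&(n=7),\\4/3&(n=8),\end{cases}
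 \qquad m_v=q\,\pi_\g(\hat x\wedge v)\in\mm\quad\text{for }v\perp\hat x .
\]
Since $G$ is transitive on orthonormal pairs, $\langle m_v,m_w\rangle=q\langle v,w\rangle$ and $m_v\hat x=-v$. Moreover,
\begin{equation}\label{bracket}
 [m_v,m_w]=q\,(\pi_\kk-2\pi_\g)(v\wedge w).
\end{equation}
Indeed, for $T\in\kk$ we have $\langle[m_v,m_w],T\rangle=\langle m_w,m_{Tv}\rangle=-q\langle v\wedge w,T\rangle$, which gives the $\kk$-component. Next,
\[
 \langle[m_v,m_w],m_z\rangle=q\big(\langle m_vw,z\rangle-\langle m_wv,z\rangle\big)
\]
is totally skew. As $\langle m_vw,z\rangle$ is skew in $w,z$, it must then be totally skew itself. The right hand side thus equals $-2q\langle v\wedge w,m_z\rangle$, which gives the $\mm$-component.

The octonionic instanton with centre $x_0$ and size $\rho$ is
\begin{equation}\label{oct}
 A_{x_0,\rho}=\frac{q\,\pi_\g\big((x-x_0)\wedge\dd x\big)}{\rho^2+|x-x_0|^2}.
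\end{equation}
For $x_0=0$, equation \eqref{bracket} gives its curvature, viewed as a map $\Lambda^2\to\g$:
\begin{equation}\label{curv}
 F=q\,\frac{2\rho^2\pi_\g+r^2\pi_\kk}{(\rho^2+r^2)^2}.
\end{equation}
It vanishes on $\g^\perp$, which is the instanton equation. The function $|F|$ decreases strictly with the distance from the centre, and it determines both $x_0$ and $\rho$.

\subsection{Harmonic spinors}

Let $S$ be the spin representation for $n=7$, and its positive chirality part for $n=8$. In both cases $S=\mathbf1\oplus\mathbf7$ under $G$.

\begin{proposition}\label{prop:vanish}
There is a constant $\ell<n-2$ with the following property. Let $V\subset\R^n\otimes\R^n$ be a $G$-submodule, and let $s:\R^n\to S\otimes V$ be a non-zero solution of the Dirac equation twisted by $A_{0,1}$. Then
\[
 (1+r^2)^{\ell}\int_{S^{n-1}}|s(r\hat x)|^2\,\dd\hat x
\]
is positive and non-decreasing for $r>0$. Consequently, $L_A$ acting on $V$-valued forms is onto for every non-exceptional weight $\mu>\ell+1-n$, and in particular for some $\mu\in(-2,-1)$.
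\end{proposition}

The last assertion follows from the first, because the cokernel consists of solutions of order $r^{1-n-\mu}$. The first is proved by a logarithmic convexity argument in the manner of Agmon and Nirenberg \cite{AN67}, followed by an eigenvalue estimate.

\paragraph{Reduction to linear algebra.}
Let $e_i$ be an orthonormal basis of $\hat x^\perp$, $m_i=m_{e_i}$, and $\gamma_r=\hat x^a\gamma_a$. With a dot for $r\partial_r$ and $u=r^2/(1+r^2)$, the Dirac equation reads
\begin{equation}\label{radial}
 \dot s=(B+uM)s,\qquad B=-\sum_{a<b}\gamma_a\gamma_b(x_a\partial_b-x_b\partial_a),\qquad M=-\sum_i\gamma_r\gamma_i\otimes m_i .
\end{equation}
Both $B$ and $M$ are symmetric on $L^2(S^{n-1})$ and independent of $r$. Suppose that $M\geq-\ell$. Wherever $\|s\|\neq0$, the function $\nu=\langle\dot s,s\rangle/\|s\|^2=r\partial_r\log\|s\|$ satisfies
\begin{equation}\label{freq}
 \dot\nu=\dot u\,\frac{\langle Ms,s\rangle}{\|s\|^2}+2\,\frac{\|\dot s\|^2\|s\|^2-\langle\dot s,s\rangle^2}{\|s\|^4}\ \geq\ -\ell\,\dot u .
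\end{equation}
So $\log\|s\|+\frac\ell2\log(1+r^2)$ is a convex function of $\log r$. A convex function cannot tend to $-\infty$ at a finite point, hence $\|s\|\neq0$ for all $r>0$. The function is bounded above as $\log r\to-\infty$, so it is non-decreasing. It remains to prove that the matrix $M$ satisfies $M>2-n$.

For $\hh=\g$ or $\kk$ let $C_\hh=-\sum T_\alpha^2$ be the Casimir operator, formed with an orthonormal basis of $\hh$. Since $e_a\wedge e_b$ acts on spinors as $\frac12\gamma_a\gamma_b$, we have
\[
 \Omega_\hh:=-\sum_{a<b}\gamma_a\gamma_b\otimes\pi_\hh(e_a\wedge e_b)=C_\hh(S\otimes V)-C_\hh(S)-C_\hh(V).
\]
The terms of $\Omega_\g$ which contain $\gamma_r$ add up to $M/q$, and $\Omega_\kk$ has no such terms. Using \eqref{bracket},
\[
 M^2=-\sum_im_i^2-\sum_{i<j}\gamma_i\gamma_j\otimes[m_i,m_j]
 =q\big(C_\g(V)-C_\kk(V)+\Omega_\kk-2\Omega_\g\big)+2M .
\]
Therefore
\begin{equation}\label{Msquare}
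 (M-1)^2=1+qZ,\qquad Z=C_\g(V)+X-2\Omega_\g,\qquad X=\Omega_\kk-C_\kk(V).
\end{equation}
It suffices to show $1+qZ<(n-1)^2$, that is,
\begin{equation}\label{goal}
 Z<36\quad(n=8),\qquad\qquad Z<70/3\quad(n=7).
\end{equation}

We always have $X\leq0$. On the product of irreducible $K$-modules $S'\subset S$ and $V'\subset V$, with highest weights $\omega$ and $\omega'$, the largest eigenvalue of $\Omega_\kk$ is $2\langle\omega,\omega'\rangle$. Here $\omega$ is zero or a fundamental weight. With $\varrho$ the Weyl vector, it follows that $2\langle\omega,\omega'\rangle\leq2\langle\varrho,\omega'\rangle\leq C_\kk(V')$.

\begin{table}[h]\centering
\begin{tabular}{lll}\toprule
 algebra & representations & Casimir eigenvalues\\\midrule
 $\mathfrak{spin}(7)\subset\so(8)$ & $\mathbf{7,\ 21,\ 27,\ 35,\ 105,\ 189}$ & $6,\ 10,\ 14,\ 12,\ 18,\ 20$\\
 $\g_2\subset\so(7)$ & $\mathbf{7,\ 14,\ 27,\ 64,\ 77}$ & $4,\ 8,\ 28/3,\ 14,\ 16$\\
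 $\mathfrak{su}(3)\subset\so(6)$ & $\mathbf{3,\ 6,\ 8}$ & $8/3,\ 20/3,\ 6$\\\bottomrule
\end{tabular}
\caption{Casimir eigenvalues. For $\hh\subset\so(d)$ the normalization is $C_\hh(\R^d)=2\dim\hh/d$.}\label{tab:cas}
\end{table}

We may take $V$ irreducible and non-trivial. On $\mathbf1\otimes V$ we have $Z\leq C_\g(V)\leq12$, by Table \ref{tab:cas}. So only $\mathbf7\otimes V$ needs attention.

\paragraph{Eight dimensions.}
Here $\R^8\otimes\R^8=\mathbf1+\mathbf7+\mathbf{21}+\mathbf{35}$, and
\[
 \mathbf7\otimes\mathbf7=\mathbf1+\mathbf{21}+\mathbf{27},\qquad
 \mathbf7\otimes\mathbf{21}=\mathbf7+\mathbf{35}+\mathbf{105},\qquad
 \mathbf7\otimes\mathbf{35}=\mathbf{21}+\mathbf{35}+\mathbf{189}.
\]
The lowest eigenvalues of $\Omega_\g$ are $-12$, $-10$ and $-8$. With $X\leq0$ this gives $Z\leq30$, $30$ and $28$, which proves \eqref{goal}.

\paragraph{Seven dimensions.}
Here $\R^7\otimes\R^7=\mathbf1+\mathbf7+\mathbf{14}+\mathbf{27}$. For $V=\mathbf7$ we have $\Omega_\g\geq-8$ and $Z\leq20$. In the other two cases we use that $Z$ preserves the $K$-isotypic components of $\mathbf7\otimes V$, which I call sectors. The relevant branchings are
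\[
 \mathbf7=\mathbf1+\mathbf3+\bar{\mathbf3},\qquad
 \mathbf{14}=\mathbf3+\bar{\mathbf3}+\mathbf8,\qquad
 \mathbf{27}=\mathbf1+\mathbf3+\bar{\mathbf3}+\mathbf6+\bar{\mathbf6}+\mathbf8 .
\]
On the part of the sector $W'$ which lies in $S'\otimes V'$, we have $X=C_\kk(W')-C_\kk(S')-2C_\kk(V')$.

Let $V=\mathbf{14}$, so that $\mathbf7\otimes V=\mathbf7+\mathbf{27}+\mathbf{64}$. In the sectors $\mathbf1,\mathbf3,\bar{\mathbf3}$ we have $X\leq\frac83-\frac{16}3$ and $\Omega_\g\geq-8$, hence $Z\leq\frac{64}3$. The other sectors are orthogonal to the summand $\mathbf7$, so there $\Omega_\g\geq-\frac83$ and $Z\leq\frac{40}3$.

Let $V=\mathbf{27}$, the traceless symmetric tensors. We must show $X-2\Omega_\g<14$. On
\[
 \mathbf7\otimes\mathbf{27}=\mathbf7+\mathbf{14}+\mathbf{27}+\mathbf{64}+\mathbf{77}
\]
the eigenvalues of $-2\Omega_\g$ are $\frac{56}3,\frac{32}3,8,-\frac43,-\frac{16}3$. This settles all sectors except $\mathbf1,\mathbf3,\bar{\mathbf3}$. Let $P$ be the projection onto the summand $\mathbf7$, which consists of the vectors
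\[
 y_v=\sum_ae_a\otimes(e_a\odot v)_0,\qquad |y_v|^2=\tfrac{27}7|v|^2 .
\]
Here $e\odot v=\frac12(e\otimes v+v\otimes e)$, and the subscript denotes the traceless part. If $\Pi$ is another orthogonal projection with $P\Pi P=pP$, and $k,k_1,k_2>0$, then
\begin{equation}\label{proj}
 k\Big(\frac p{k_1}+\frac{1-p}{k_2}\Big)<1\quad\Longrightarrow\quad kP<k_1\Pi+k_2(1-\Pi).
\end{equation}
This is seen by conjugating with the inverse square root of the last operator.

In the sector $\mathbf1$ the summand $\mathbf{14}$ is absent, so $-2\Omega_\g\leq8+\frac{32}3P$. Let $\Pi$ project onto $V'=\mathbf1$. Then $X=-8(1-\Pi)$. We have $|\Pi y_{\hat x}|^2=\frac67$, so $p=\frac29$. The desired inequality follows from \eqref{proj} with $(k,k_1,k_2)=(\frac{32}3,6,14)$, because
\[
 \frac{32}3\Big(\frac1{27}+\frac1{18}\Big)=\frac{80}{81}<1 .
\]

In the sectors $\mathbf3$ and $\bar{\mathbf3}$ we have $-2\Omega_\g\leq\frac{32}3+8P$. Let $\Pi$ project onto $V'=\mathbf1+\mathbf3+\bar{\mathbf3}$. For the remaining $V'$, the module $S'$ must be $\mathbf3$ or $\bar{\mathbf3}$, so $X\leq-12(1-\Pi)$. For a unit vector $v\perp\hat x$ we have $|\Pi y_v|^2=\frac12+\frac1{42}$, where the two terms come from $e_a=\hat x$ and $e_a=v$. Hence $p=\frac{11}{81}$. Now \eqref{proj} applies with $(k,k_1,k_2)=(8,\frac{10}3,\frac{46}3)$, because
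\[
 8\Big(\frac{11}{270}+\frac{35}{621}\Big)<\frac45 .
\]
This proves \eqref{goal} and Proposition \ref{prop:vanish}.\qed

\subsection{Multi-instantons}

Fix $\mu\in(-2,-1)$ as in Proposition \ref{prop:vanish}, for $V=\R^n\otimes\R^n$. Given $z=(x_i,\rho_i)_{i=1}^N$ in $(\R^n\times\R_{>0})^N$, consider the ${\rm SO}(nN)$-connection
\[
 A_z=A_{x_1,\rho_1}\oplus\dots\oplus A_{x_N,\rho_N}\qquad\text{on}\quad V_1\oplus\dots\oplus V_N,\quad V_i=\R^n .
\]
Its constituents lie in commuting subgroups and do not interact. The next result shows that they can be coupled.

\begin{theorem}\label{thm:multi}
Let $n\in\{7,8\}$ and $N\geq2$. For all $z$ in an open set of full measure, $A_z$ is unobstructed as an ${\rm SO}(nN)$-instanton. The instantons $A_z+a$ with $a$ small in $C^3_\mu$ and $\dd_{A_z}^*a=0$ are smooth, AC and unobstructed. They form a manifold of dimension at least $\frac12(n+1)N(N+1)$. This manifold contains a curve $A_t$ with $A_0=A_z$, such that $A_t$ has holonomy group ${\rm SO}(nN)$ for all small $t\neq0$.
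\end{theorem}

\paragraph{The moduli space.}
The operator $L_z=L_{A_z}$ respects the splitting
\begin{equation}\label{blocks}
 \so(nN)=\bigoplus_i\Lambda^2V_i\ \oplus\ \bigoplus_{i<j}V_i\otimes V_j .
\end{equation}
If all $(x_i,\rho_i)$ equal $(0,1)$, then $L_z$ is onto by Proposition \ref{prop:vanish}. In this case each block contains a copy of $\g$. On it, the 1-forms $\partial_a\lrcorner\,F$ and $(r\partial_r)\lrcorner\,F$ are $n+1$ linearly independent elements of the kernel. They solve the linearized equation because translations and dilations preserve the instanton condition, they are in Coulomb gauge by the Yang-Mills equation, and they are $O(r^{-2})$ by \eqref{curv}. So the index on each block is at least $n+1$.

By \eqref{oct}, $z\mapsto A_z\in C^3_{-1}$ is real analytic, and any two of these potentials differ by $O(r^{-2})$. Hence $L_z$ is an analytic family of Fredholm operators, with constant index on each block. Locally in $z$, failure of surjectivity is equivalent to the vanishing of the maximal minors of a finite matrix with analytic entries. The parameter space is connected and $L_z$ is onto at one point, so it is onto outside a closed set of measure zero. Fix $z$ outside this set, with the pairs $(x_i,\rho_i)$ distinct.

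Apply the implicit function theorem to \eqref{sys2} with $Q=Q_0$ and $\phi=0$. The small solutions form a manifold with tangent space $\ker L_z$. For $n=7$ the field $\Phi$ is covariantly harmonic, both for these solutions and for elements of $\ker L_z$, so it vanishes by \eqref{estLap}. Weighted elliptic regularity gives $a\in C^j_\mu$ for all $j$, and surjectivity is an open condition. This proves all claims except the one on holonomy.

\paragraph{The choice of direction.}
Suppose that an element of $\ker L_z$ in the block $V_i\otimes V_j$ has the form $a=\dd_{A_z}\zeta$, with $\zeta$ smooth. Along a fixed ray, $a$ and the radial component of $A_z$ are integrable, so $\zeta$ has a limit. Since $[F,\zeta]=\dd_{A_z}a=o(r^{-2})$ and $r^2F\to q\pi_\kk$ in every summand, this limit is $K$-invariant.

If the limit is zero, then $\zeta\to0$ in all directions, because $|a|=o(r^{-1})$. As $\dd_{A_z}^*\dd_{A_z}\zeta=0$, it follows that $\zeta=0$. The covariantly exact elements therefore span a space of dimension at most $\dim(\R^n\otimes\R^n)^K\leq3$, which is less than $n+1$.

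We can thus choose $a\in\ker L_z$ such that none of its blocks $a_{ij}$, $i<j$, is covariantly exact. Let $A_t=A_z+ta+o(t)$ be a smooth curve of instantons.

\paragraph{The holonomy.}
The holonomy algebra of $A_z$ is a subalgebra of $\g^N$, and by \eqref{curv} it projects onto each factor. Since $\g$ is simple, Goursat's lemma shows that it equals $\g^N$ unless its projection to some pair of factors is the graph of an automorphism. In that case two of the instantons would have the same function $|F|$, which we have excluded.

Pass to the radial gauge about the origin, in which the holonomy algebra $\hh_t$ of $A_t$ is generated by the values of the potential. The gauge transformation depends smoothly on $t$ and is block diagonal at $t=0$. So we still have $A_t=A_0+ta+o(t)$ at every point, and no block $a_{ij}$ is covariantly exact.

Suppose that $\hh_{t_k}\neq\so(nN)$ for a sequence of non-zero $t_k\to0$. After passing to a subsequence, $\hh_{t_k}$ converges in a Grassmannian to a proper subalgebra $\hh$. It contains the values of $A_0$, and hence $\g^N$.

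As a $\g^N$-module, $\so(nN)$ is the sum of the pairwise inequivalent irreducible modules $\g_i$, $\Lambda^2V_i/\g_i$ and $V_i\otimes V_j$. So $\hh$ is a sum of some of them. The module $V_i\otimes V_j$ generates $\so(V_i\oplus V_j)$. It follows that $\hh$ is a direct sum of algebras $\g_i$ and $\so(\bigoplus_{i\in I}V_i)$, over disjoint sets of indices. In particular $\hh$ is semisimple, and $\hh^\perp$ contains some $V_i\otimes V_j$.

By Whitehead's lemma, $H^1(\hh,\so(nN)/\hh)=0$. Richardson's rigidity theorem \cite{Ric67} states that under this condition every nearby subalgebra of the same dimension is conjugate to $\hh$ by an element near the identity. Thus there are $\zeta_k\in\hh^\perp$, tending to zero, with ${\rm Ad}(e^{\zeta_k})\hh_{t_k}=\hh$. Projecting ${\rm Ad}(e^{\zeta_k})A_{t_k}$ to $\hh^\perp$ gives, at every point,
\[
 [\zeta_k,A_0]+t_k\,a^{\hh^\perp}=o\big(|\zeta_k|+|t_k|\big).
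\]
Finitely many values of $A_0$ generate $\g^N$, whose centralizer in $\so(nN)$ is zero. Hence $\zeta_k=O(t_k)$, and a subsequence of $\zeta_k/t_k$ converges to a constant $\zeta$. In the limit,
\[
 a^{\hh^\perp}=[A_0,\zeta]=\dd_{A_0}\zeta .
\]
So some block $a_{ij}$ is covariantly exact, contrary to our choice. This proves Theorem \ref{thm:multi}.\qed

\medskip
As $t\to0$, the energy density of $A_t$ converges uniformly to the sum of $N$ octonionic densities, with the prescribed centres and sizes. At each centre the curvature has rank $\dim\g$ as a map on $\Lambda^2$. Therefore $A_t$ is not an instanton for any smaller holonomy group of the base. In particular it is neither hermitian Yang-Mills, nor quaternionic in the sense of \cite{CGK85}, nor pulled back from a lower dimension.

\subsection{Gauge 5-branes}\label{ssec:branes}

On $\R^n$ we take $\tilde\nabla$ flat, as for the single gauge 5-brane in \cite{N12}, and $c=-{\rm tr}$. Every closed 4-form is exact, so Theorem \ref{thm:lift} applies to each of the instantons $A_t$. For small $\alpha'$ it gives a smooth, complete and asymptotically flat solution of \eqref{BPS} and \eqref{introBianchi}. The metric approaches the flat one as $r^\delta$, where $\delta$ can be chosen arbitrarily close to $-2$.

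The flux is non-zero, since ${\rm tr}(F'\wedge F')\wedge\Theta$ is a non-zero multiple of $|F'|^2{\rm vol}$. For fixed $t\neq0$ and small $\alpha'$ the corrected gauge field still has holonomy ${\rm SO}(nN)$. Indeed, finitely many values of its radial gauge potential generate $\so(nN)$ at $\alpha'=0$, and this is an open condition.

The equations are invariant under $(g,H,\alpha')\mapsto(L^2g,L^2H,L^2\alpha')$. Hence these solutions exist for any given $\alpha'>0$, once the instanton configuration has been dilated sufficiently. For $N=2,3,4$ the gauge group is contained in SO(32). We obtain irreducible two-, three- and four-centre versions of the octonionic solitons of \cite{HS90,Iva93,GN95} in the SO(32) heterotic theory.

\end{document}
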